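# A short proof that minimal redundant sets of graphs are hard to enumerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelo, Chalopin, Defrain and Vilmin proved that, unless P = NP, the minimal redundant sets of a graph cannot be listed in output-polynomial time, even for split graphs or for co-bipartite graphs. Their proof combines a hardness theorem for hypergraphs with two further reductions. We give a one-page proof that treats both classes together and assumes only the NP-completeness of 3-SAT. It shows that even deciding whether some minimal redundant set has more than six vertices is NP-complete. The same method settles the bipartite case, which they left open.

## 1. Introduction

A vertex $v$ of a graph *dominates* the vertices of its closed neighbourhood $N[v]$. A vertex $v\in R$ is *redundant in* $R$ if $R\setminus\{v\}$ dominates $N[v]$. Otherwise $v$ has a *private neighbour*: a vertex, possibly $v$ itself, dominated by $v$ and by no other member of $R$.

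A set is *redundant* if one of its vertices is redundant in it. It is *minimal redundant* if, in addition, no proper subset is redundant. An enumeration algorithm is *output-polynomial* if its running time is polynomial in the combined size of its input and output.

We reprove the main hardness theorem of [3].

**Theorem 1** (Castelo, Chalopin, Defrain and Vilmin [3, Theorem 1.6]). *Unless P = NP, there is no output-polynomial algorithm listing the minimal redundant sets of split graphs, and there is none for co-bipartite graphs.*

### Previous work

Uno asked for the complexity of the corresponding problem on hypergraphs [1]. Boros and Makino [2] proved that it has no output-polynomial algorithm unless P = NP, even when all hyperedges have size at most three. (We quote their results as formulated in [3].)

The only earlier proof of Theorem 1 that we know is that of [3]. It has three parts:

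1. the Boros–Makino theorem, used as a black box;
2. a reduction from hypergraphs to co-bipartite graphs, which needs the bound on the hyperedge size;
3. a separate reduction from hypergraphs to split graphs.

Each of the two reductions proves that the large solutions of the graph are exactly the large solutions of the hypergraph.

The same paper gives a polynomial-delay algorithm for $(C_3,C_5,C_6,C_8)$-free graphs, and asks about bipartite graphs [3, Question 5.1].

### What is new

Section 2 replaces all three parts by one direct reduction from 3-SAT. It uses no hypergraph theorem and no correspondence between solution families. The two graph classes are distinguished only in one short observation. The reduction proves the following statement, from which Theorem 1 follows at once.

**Theorem 2.** *Deciding whether a graph has a minimal redundant set with more than six vertices is NP-complete, both for split graphs and for co-bipartite graphs.*

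The idea is to build a graph in which every vertex but one is redundant only for a reason of bounded size. In a large minimal redundant set, the exceptional vertex is then redundant and no other vertex is. The first fact says that all clauses are satisfied, and the second says that the assignment is consistent.

Section 3, which is not needed for Theorem 1, uses the same idea to answer the part of [3, Question 5.1] that concerns minimal redundant sets.

**Theorem 3.** *Deciding whether a bipartite graph has a minimal redundant set with more than eight vertices is NP-complete. Unless P = NP, there is no output-polynomial algorithm listing the minimal redundant sets of bipartite graphs.*

### Credit for the ingredients

A similar clause–literal gadget appears in [3, Theorem 5.3]. There it shows hardness only for a prescribed subfamily of the solutions, and the other solutions are not controlled. We control them by bounding the occurrences of literals, using Tovey's normal form [5].

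That bounded degree forces small solutions was used in [2, 3], and the two observations in Step 1 below are also made in [3]. Running an enumeration algorithm with a time limit is a standard argument; see [4]. All these ingredients are proved below.

## 2. Proof of Theorems 1 and 2

### The formula

Start with a 3-SAT formula. For each variable $x$ with $k\ge2$ occurrences, replace the occurrences by new variables $x_1,\dots,x_k$. Force these to be equal by adding the clauses $\bar x_i\vee x_{i+1}$, with indices modulo $k$. Then add six one-literal clauses on six new variables.

The resulting formula $\varphi$ is satisfiable if and only if the original one is. Each clause has at most three literals, and each literal lies in at most two clauses.

### The graph

The graph $G$ has two *sides*, $K$ and $U$. The side $K$ is a clique. It consists of a special vertex $t$ and the two literals $x,\bar x$ of every variable $x$. The side $U$ contains:

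- for each clause $c$, a vertex $u_c$ whose neighbours in $K$ are $t$ and the literals of $c$;
- for each variable $x$, a vertex $u_x$ whose neighbours in $K$ are $x$ and $\bar x$.

Make $U$ an independent set to obtain a split graph, or a clique to obtain a co-bipartite graph. In both cases, **every vertex other than $t$ has at most four neighbours on the other side.**

**Claim.** *$\varphi$ is satisfiable if and only if $G$ has a minimal redundant set with more than six vertices.*

*Proof.* ($\Rightarrow$) Let $A$ be the set of true literals of a satisfying assignment. It dominates $K$ and every $u_c$, so $t$ is redundant in $A\cup\{t\}$. Take a minimal redundant set $R\subseteq A\cup\{t\}$. Each literal in $R$ has its vertex $u_x$ as a private neighbour, so the redundant vertex of $R$ is $t$. Hence $R\setminus\{t\}$ dominates every $u_c$, and in particular contains the literals of the six added one-literal clauses. Thus $|R|\ge7$.

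($\Leftarrow$) Let $R$ be a minimal redundant set with $|R|\ge7$. Then no subset of $R$ with at most six vertices is redundant.

*Step 1: no vertex of $U$ is dominated both by some $k\in R\cap K$ and by some $u\in R\cap U$.* Suppose one is. If $U$ is independent, that vertex is $u$ itself, so $N[u]\subseteq N[k]$ and $\{k,u\}$ is redundant. If $U$ is a clique, then $\{k,u\}$ dominates $G$, so adding any third vertex of $R$ gives a redundant set. Both are impossible.

*Step 2: $t$ is the only redundant vertex of $R$.* Let $v$ be redundant in $R$. Then $v$ has a neighbour $w\in R$, and by Step 1 they lie on the same side. This side contains an edge, so it is a clique and $w$ dominates it. Suppose $v\ne t$. For each of the at most four neighbours of $v$ on the other side, pick a vertex of $R\setminus\{v\}$ that dominates it. Together with $v$ and $w$, these form a set of at most six vertices in which $v$ is redundant. This is impossible, so $v=t$.

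*Step 3: the literals in $R$ satisfy $\varphi$.* As $t$ is redundant in $R$, each $u_c$ is dominated by $t$ and by a second vertex of $R$. By Step 1 this vertex lies in $K$, so it is a literal of $c$. Moreover, $R$ does not contain both $x$ and $\bar x$. Otherwise $x$ would be redundant, since $N[x]\subseteq N[t]\cup N[\bar x]$, contradicting Step 2. So we can make all literals in $R$ true, and this satisfies $\varphi$. ∎

The graph $G$ is built in polynomial time, so the Claim gives the hardness in Theorem 2. The problem is in NP because supersets of redundant sets are redundant, so minimality can be checked by deleting one vertex at a time. This proves Theorem 2.

### From decision to enumeration

Suppose that, on one of the two classes, an algorithm lists the $s$ minimal redundant sets of any $n$-vertex graph within $(n+s)^d$ steps, for a constant $d$. Run it on $G$ for $(n+n^6)^d$ steps.

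If it halts, inspect its output for a set with more than six vertices. If it does not halt, then $s>n^6$. Such a set must then exist, because there are at most $n^6$ nonempty sets with at most six vertices.

By the Claim, this decides 3-SAT in polynomial time. Theorem 1 follows. ∎

## 3. Bipartite graphs: proof of Theorem 3

Take $\varphi$ as in Section 2, and let $C$ be its set of clauses. We build a bipartite graph $B$. One side consists of two special vertices $t$ and $p$, the clauses, and both literals of every variable. The other side consists of:

- a vertex $y$, adjacent to $t$, to $p$ and to every clause;
- for each clause $c$, two *twins*, each adjacent to $t$ and $c$;
- for each variable $x$, two *twins*, each adjacent to $t$, $x$ and $\bar x$;
- for each clause $c$ and each literal $\ell$ of $c$, a vertex $b_{c,\ell}$ adjacent to $c$ and $\ell$.

Every vertex other than $t$ and $y$ has degree at most six. We show that $\varphi$ is satisfiable if and only if $B$ has a minimal redundant set with more than eight vertices. This time the set records the false literals.

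($\Rightarrow$) Let $F$ be the set of false literals of a satisfying assignment, and put $R_0=\{t,y\}\cup C\cup F$. The vertex $t$ is redundant in $R_0$, because $y$ dominates $t$ and $y$, and $C\cup F$ dominates all twins. Every other vertex of $R_0$ has a private neighbour:

- $y$ has $p$;
- each literal in $F$ has itself;
- each clause $c$ has $b_{c,\ell}$, where $\ell$ is a true literal of $c$.

So in a minimal redundant set $R\subseteq R_0$, the redundant vertex is $t$. To dominate the twins, $R\setminus\{t\}$ must contain all of $C\cup F$. There are at least six clauses and six variables, so $|R|>8$.

($\Leftarrow$) Let $R$ be a minimal redundant set with $|R|\ge9$.

*Step 1: $t$ is the only redundant vertex of $R$.* If a vertex $v$ of degree at most six were redundant, then at most seven vertices of $R\setminus\{v\}$ would dominate $N[v]$. With $v$ they would form a redundant set of size at most eight. If $y$ were redundant, then $R\setminus\{y\}$ would dominate $p$, so $p\in R$. But $\{y,p\}$ is already redundant. Both cases contradict minimality.

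*Step 2: $R$ contains every clause and at least one literal of every variable.* The twins $a,a'$ of a pair are not both in $R$, since $N[a]\subseteq N[t]\cup N[a']$ would make $a$ redundant. So each pair has a member outside $R$. As $t$ is redundant, that member has a neighbour in $R\setminus\{t\}$, which is the required clause or literal.

*Step 3: $y\in R$.* The redundant vertex $t$ has a neighbour in $R$, so it suffices to show that $R$ contains no twin. If $R$ contained a twin of a clause $c$, that twin would be redundant, because $t,c\in R$. Suppose $R$ contains a twin of a variable $x$, and let $\ell\in R$ be a literal of $x$. That twin dominates $\ell$, the vertex $t$ dominates both twins of $x$, and the clauses dominate all the vertices $b_{c,\ell}$. So $\ell$ is redundant. Both cases contradict Step 1.

*Step 4: the literals outside $R$ satisfy $\varphi$.* By Steps 1 and 2, each clause $c$ lies in $R$ and has a private neighbour. This is not $c$ or $y$, which are dominated by $y$. Nor is it a twin, since twins are dominated by $t$. So it is some $b_{c,\ell}$, and then $\ell\notin R$. Thus the literals outside $R$ meet every clause. By Step 2 they contain no complementary pair, so $\varphi$ is satisfiable.

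This proves NP-hardness. Membership in NP and the consequence for enumeration follow as in Section 2, with eight in place of six. ∎

## References

[1] H. L. Bodlaender, E. Boros, P. Heggernes and D. Kratsch. *Open problems of the Lorentz Workshop "Enumeration Algorithms using Structure".* Technical Report UU-CS-2015-016, Utrecht University, 2015.

[2] E. Boros and K. Makino. Generating minimal redundant and maximal irredundant subhypergraphs. *Discrete Applied Mathematics*, 2024.

[3] E. Castelo, J. Chalopin, O. Defrain and S. Vilmin. Generating minimal redundant and maximal irredundant sets in incidence graphs. *MFCS 2026*, LIPIcs 386, Article 46; arXiv:2602.18362. Numbering follows the arXiv version.

[4] E. L. Lawler, J. K. Lenstra and A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM Journal on Computing* 9 (1980), 558–565.

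[5] C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8 (1984), 85–89.
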